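\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{Spherical submanifolds of 2-type which are not mass-symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite type submanifold; Mass-symmetric submanifold; Mean curvature; Elliptic curve.}

\begin{abstract}
We consider submanifolds of 2-type lying fully in a sphere. Hasanis and Vlachos proved that in codimension one they are mass-symmetric, or equivalently of constant mean curvature. We show that in higher codimension this fails in every dimension $n\geq 2$, and we determine the degrees of the spherical harmonics for which it fails on a round sphere. An explicit example is a projective plane embedded in $S^9$. For closed surfaces of constant curvature we prove that the failure occurs only in positive curvature, the flat case being excluded by an elliptic curve of rank zero, and that it never occurs in $S^4$. The last statement answers a problem of B.-Y. Chen for this class of surfaces.
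\end{abstract}

\maketitle

\section{Introduction}
A classical theorem of Takahashi \cite{Ta} says that a submanifold of a sphere is minimal exactly when its coordinate functions are eigenfunctions of the Laplacian for a single eigenvalue. The next class in Chen's theory of finite type \cite{Chen1} consists of the submanifolds of \emph{2-type}, for which two eigenvalues and a constant vector are allowed. The constant vector is the centre of mass. Most of the theory in higher codimension assumes that it is also the centre of the sphere, that is, that the submanifold is \emph{mass-symmetric}. Under this assumption the mean curvature is constant \cite{Chen1}, Miyata \cite{Mi} classified the surfaces of constant curvature, Kotani \cite{Ko} showed that a topological $2$-sphere is a diagonal sum of two immersions of 1-type, and Barros and Chen \cite{BC} showed that no closed surface lies fully in $S^4$.

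This raises the question whether the assumption is automatic. For hypersurfaces, Chen, Barros and Garay \cite{CBG} proved that it is equivalent to the constancy of the mean curvature, and Hasanis and Vlachos \cite{HV2} proved that it always holds. In 1991 Chen \cite{Chen2} posed the question in the first case of higher codimension, that of surfaces in $S^4$; it is recorded as unsolved in \cite[Problem 5]{Chen3}. We know of no earlier example, in any dimension or codimension, of a full spherical submanifold of 2-type which is not mass-symmetric.

To be precise, let $M$ be a connected Riemannian $n$-manifold and $\Delta=\Div\operatorname{grad}$. An isometric immersion $x\colon M\to S^m\subset\R^{m+1}$ into the unit sphere will be called of 2-type if
\begin{equation}\label{eq:type}
x=c+x_1+x_2,\qquad \Delta x_i=-\lambda_ix_i,\qquad 0<\lambda_1<\lambda_2,
\end{equation}
where $c$ is constant and neither $x_i$ is identically zero. (The positivity of the $\lambda_i$ is automatic when $M$ is closed.) It is mass-symmetric if $c=0$, and \emph{full} if its image lies in no affine hyperplane. Without fullness the question is void, since any example can be placed in a small hypersphere of a larger sphere. When $M$ is a round sphere and $x_1$, $x_2$ consist of spherical harmonics of degrees $p$, $q$, we say that $x$ has \emph{order} $(p,q)$.

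In this paper we first show that mass-symmetry is not automatic, and then we determine in which curvatures it can fail for a closed surface of constant curvature. We prove the following:

\bigskip
{\bf Theorem \ref{th:round}.}
{\it Let $n\geq 2$ and $1\leq p<q$. A round $n$-sphere of some radius has a full spherical immersion of 2-type and order $(p,q)$ which is not mass-symmetric if and only if $p$ and $q$ are even and $q\leq 2p$. In this case the immersion can be chosen to induce an embedding of $\R P^n$, with squared mean curvature equal to a constant plus a nonzero multiple of any prescribed nonzero harmonic of degree $p$ or $q$.}

\bigskip
{\bf Theorem \ref{th:nonpositive}.}
{\it Let $M$ be a closed surface of constant curvature $K\leq 0$ and $x\colon M\to S^m$ a full immersion of 2-type. Then $K=0$ and $x$ is mass-symmetric.}

\bigskip
{\bf Theorem \ref{th:four}.}
{\it A closed surface of constant curvature which is of 2-type in $S^4$ has constant mean curvature.}

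\bigskip
The first theorem settles the question when the codimension is not restricted, and dimension $2$ is the least possible (Remark \ref{rem:curves}). The obstruction for flat tori in the second theorem is arithmetic, not local: we exhibit a complete flat cylinder in $S^7$ which is of 2-type and not mass-symmetric. The third theorem answers Chen's problem in the negative for closed surfaces of constant curvature. We do not solve that problem for surfaces of variable curvature in $S^4$.

Our construction uses the method of do Carmo and Wallach \cite{DW}, in which an immersion is replaced by its Gram tensor. The argument in negative curvature adapts the one of Bryant \cite{Br} for minimal surfaces.

Throughout the paper immersions are smooth and isometric. The scalar product $\la\cdot,\cdot\ra$ is extended complex bilinearly, and $u\equiv v$ means that $u-v$ is constant.

\section{Preliminaries}\label{sec:prelim}
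Let $x$ be as in \eqref{eq:type}. The trace of its second fundamental form in $S^m$ is $\tau=\Delta x+nx$, so that $|\tau|/n$ is the mean curvature. We put
$$
\phi_i=\la c,x_i\ra,\qquad \delta=\lambda_2-\lambda_1 .
$$
Thus $\Delta\phi_i=-\lambda_i\phi_i$. The first formula below belongs to the standard computations of the subject (compare \cite{Chen1}). The other three show that the position of the centre of mass controls all the scalar products of the spectral components.

\begin{proposition}\label{prop:scalar}
For a spherical immersion of 2-type we have
\begin{align}
|\tau|^2&=\lambda_1\lambda_2\la c,x\ra-(n-\lambda_1)(n-\lambda_2),\label{eq:tau}\\
\delta^2|x_1|^2&\equiv\lambda_2(3\lambda_1-2\lambda_2)\,\phi_1+\lambda_1\lambda_2\,\phi_2,\label{eq:P}\\
\delta^2\la x_1,x_2\ra&=-\lambda_1^2\,\phi_1-\lambda_2^2\,\phi_2,\label{eq:Q}\\
\delta^2|x_2|^2&\equiv\lambda_1\lambda_2\,\phi_1+\lambda_1(3\lambda_2-2\lambda_1)\,\phi_2.\label{eq:R}
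\end{align}
In particular the mean curvature is constant if and only if $\phi_1=\phi_2=0$. For a full immersion this is equivalent to mass-symmetry.
\end{proposition}

\begin{proof}
We have $\la x,\Delta x\ra=-n$ and $\la\Delta x,dx\ra=0$. The divergence of the second equation is $\la d\Delta x,dx\ra=-|\Delta x|^2$. The Laplacian of the first one then gives
\begin{equation}\label{eq:bilap}
\la x,\Delta^2x\ra=|\Delta x|^2=|\tau|^2+n^2 .
\end{equation}
Since $\Delta^2x+(\lambda_1+\lambda_2)\Delta x+\lambda_1\lambda_2(x-c)=0$, we obtain \eqref{eq:tau}. Substituting \eqref{eq:type} in the first equality of \eqref{eq:bilap} gives \eqref{eq:Q}. The equations $|x|^2=1$ and $\la x,\Delta x\ra=-n$ read
\begin{align*}
|x_1|^2+2\la x_1,x_2\ra+|x_2|^2+2\phi_1+2\phi_2&\equiv0,\\
\lambda_1|x_1|^2+(\lambda_1+\lambda_2)\la x_1,x_2\ra+\lambda_2|x_2|^2+\lambda_1\phi_1+\lambda_2\phi_2&\equiv0 .
\end{align*}
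Solving them for $|x_1|^2$ and $|x_2|^2$ with the help of \eqref{eq:Q} yields \eqref{eq:P} and \eqref{eq:R}.

By \eqref{eq:tau} the mean curvature is constant if and only if $\la c,x\ra=|c|^2+\phi_1+\phi_2$ is constant. This means $\phi_1=\phi_2=0$, and for a full immersion it means $c=0$.
\end{proof}

Note that both coefficients in \eqref{eq:Q} and both coefficients in \eqref{eq:R} are nonzero. The only coefficient which can vanish is the first one in \eqref{eq:P}.

\begin{remark}\label{rem:curves}
On a curve, $|x_2|^2$ is the sum of a constant and of an eigenfunction for the eigenvalue $4\lambda_2$. Hence \eqref{eq:R} forces $\phi_1=\phi_2=0$, and full spherical curves of 2-type are mass-symmetric.
\end{remark}

We denote by $\HH_j$ the space of real spherical harmonics of degree $j$ on $S^n$. For $n\geq2$ it is an irreducible representation of $O(n+1)$, and the span of the products of elements of $\HH_i$ and $\HH_j$ is
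\begin{equation}\label{eq:products}
\HH_i\cdot\HH_j=\HH_{|i-j|}\oplus\HH_{|i-j|+2}\oplus\dots\oplus\HH_{i+j}.
\end{equation}
This follows from the linearization formula for Gegenbauer polynomials, in which the coefficients of these degrees are positive and the others vanish \cite[Section 6.8]{AAR}.

\section{Round spheres}\label{sec:round}

\begin{theorem}\label{th:round}
Let $n\geq 2$ and $1\leq p<q$. A round $n$-sphere of some radius has a full spherical immersion of 2-type and order $(p,q)$ which is not mass-symmetric if and only if $p$ and $q$ are even and $q\leq 2p$. In this case the immersion can be chosen to induce an embedding of $\R P^n$, with squared mean curvature equal to a constant plus a nonzero multiple of any prescribed nonzero harmonic of degree $p$ or $q$.
\end{theorem}

\begin{proof}
Suppose that such an immersion exists, so that $\phi_1\neq0$ or $\phi_2\neq0$. If $\phi_1\neq0$, then by \eqref{eq:R} and \eqref{eq:Q} the degree $p$ occurs in $\HH_q\cdot\HH_q$ and in $\HH_p\cdot\HH_q$. By \eqref{eq:products}, $p$ and $q$ are even and $q-p\leq p$. If $\phi_2\neq0$, then by \eqref{eq:P} and \eqref{eq:Q} the degree $q$ occurs in $\HH_p\cdot\HH_p$ and in $\HH_p\cdot\HH_q$, with the same conclusion.

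Conversely let $p$ and $q$ be even with $q\leq2p$. Fix $l\in\{p,q\}$ and $0\neq\phi\in\HH_l$. Put $E=\HH_p\oplus\HH_q$ and split its symmetric square as
$$
S^2E=V_1\oplus V_2\oplus V_3,\qquad V_1=S^2\HH_p,\quad V_2\cong\HH_p\otimes\HH_q,\quad V_3=S^2\HH_q .
$$
Consider the $O(n+1)$-equivariant linear maps
$$
\mu\colon S^2E\to C^\infty(S^n),\quad \mu(u\otimes u)=u^2,\qquad
\gamma\colon S^2E\to\Gamma(S^2T^*S^n),\quad \gamma(u\otimes u)=du\otimes du .
$$
By \eqref{eq:products}, each $\mu(V_k)$ contains $\HH_l$. Hence there are equivariant maps $\iota_k\colon\HH_l\to V_k$ with $\mu\circ\iota_k=\mathrm{Id}$, for $k=1,2,3$.

An equivariant map $\HH_l\to\Gamma(S^2T^*S^n)$ is determined by evaluation at one point, which is an $O(n)$-equivariant map $\HH_l\to S^2\R^n$. Under $O(n)$, the space $\HH_l$ is the sum of the spaces of harmonic polynomials on $\R^n$ of degrees $0,\dots,l$, each taken once, while $S^2\R^n$ is the sum of those of degrees $0$ and $2$. These summands are absolutely irreducible and pairwise inequivalent. So the equivariant maps form a space of dimension at most $2$, and there is $(t_1,t_2,t_3)\neq0$ with
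\begin{equation}\label{eq:relation}
\gamma\circ(t_1\iota_1+t_2\iota_2+t_3\iota_3)=0 .
\end{equation}

Let $G_0=\sum u_a\otimes u_a\in V_1\oplus V_3$, where $(u_a)$ is an $L^2$-orthonormal basis of $E$. By invariance $\mu(G_0)$ is a positive constant and $\gamma(G_0)$ is a positive constant multiple of the round metric. For small $\varepsilon>0$ the tensor $G=G_0+\varepsilon\sum t_k\iota_k(\phi)$ is still positive definite. Therefore $G=\sum y_a\otimes y_a$ for some basis $y=(y_1,\dots,y_N)$ of $E$. Put $t=t_1+t_2+t_3$. Since $\phi\in E$, there is a unique $b\in\R^N$ with
$$
2\la b,y\ra=-\varepsilon t\,\phi .
$$
Using \eqref{eq:relation}, we get
$$
|b+y|^2=|b|^2+\mu(G_0),\qquad \la dy,dy\ra=\gamma(G_0).
$$
Thus $x=(b+y)/|b+y|$ is an immersion of a round sphere into $S^{N-1}$, of 2-type and order $(p,q)$. It is full because $1,y_1,\dots,y_N$ are linearly independent.

We claim that $t\neq0$. Let $y'$ and $y''$ be the components of $y$ of degrees $p$ and $q$. Applying $\mu$ to the three components of $G$ gives
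$$
|y'|^2\equiv\varepsilon t_1\phi,\qquad 2\la y',y''\ra=\varepsilon t_2\phi,\qquad |y''|^2\equiv\varepsilon t_3\phi .
$$
If $t=0$, then $b=0$, and these three functions are constant by Proposition \ref{prop:scalar}. This would give $t_1=t_2=t_3=0$, and the claim follows. Hence $b\neq0$, so $x$ is not mass-symmetric, and by \eqref{eq:tau} the function $|\tau|^2$ is a constant plus a nonzero multiple of $\phi$.

Finally $x$ is even. The space $\HH_p$ separates the points of $\R P^n$, because for $n\geq2$ a zonal harmonic of positive even degree takes its maximum only at its two poles. So $x$ induces an embedding of $\R P^n$.
\end{proof}

The following example has order $(2,4)$ and smaller codimension than those just constructed. It can be verified independently of the theorem.

\begin{example}\label{ex:plane}
On $S^2=\{(z,\zeta)\in\R\times\C:\ z^2+|\zeta|^2=1\}$ consider the map into $\R\times\C^2\times\R\times\C^2=\R^{10}$ given by
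$$
X=\Bigl(z^2,\ \sqrt2\,z\zeta,\ \zeta^2,\ \sqrt6\,\bigl(z^4-z^2+\tfrac16\bigr),\ \sqrt2\,z(2z^2-1)\zeta,\ \sqrt2\,z^2\zeta^2\Bigr).
$$
Put $z=\cos s$, $\zeta=e^{i\theta}\sin s$ and $P=z^2(1-z^2)=\frac14\sin^22s$. Then
\begin{align*}
|X|^2&=1+6\bigl(P-\tfrac16\bigr)^2+2P(1-4P)+2P^2=\tfrac76,\\
|X_s|^2&=2\sin^22s+2\cos^22s+2\sin^24s+2\cos^24s=4,\\
|X_\theta|^2&=2P+4\sin^4s+2P(1-4P)+8P^2=4\sin^2s,
\end{align*}
and $\la X_s,X_\theta\ra=0$. So $x=\sqrt{6/7}\,X$ is an immersion into $S^9$ of the sphere of curvature $7/24$. Its components are even polynomials of degree at most $4$, hence it is of 2-type with $\lambda_1=7/4$ and $\lambda_2=35/6$. Together with the function $1$ they are linearly independent, so $x$ is full. The first three entries show that $x$ embeds $\R P^2$. The mean value of $X$ is $(\frac13,0,0,\frac{\sqrt6}{30},0,0)\neq0$, and \eqref{eq:tau} gives
$$
|\tau|^2=\frac{21z^4+14z^2+15}{12}.
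$$
\end{example}

\section{Surfaces of non-positive constant curvature}

\begin{theorem}\label{th:nonpositive}
Let $M$ be a closed surface of constant curvature $K\leq 0$ and $x\colon M\to S^m$ a full immersion of 2-type. Then $K=0$ and $x$ is mass-symmetric.
\end{theorem}

This follows from Proposition \ref{prop:scalar} and from Propositions \ref{prop:flat} and \ref{prop:hyperbolic} below.

\subsection{The case $K=0$}
We need the rational points of a well-known elliptic curve of conductor $15$. For the reader's convenience we include the descent.

\begin{proposition}\label{prop:curve}
The rational solutions of $(1+3t^2)(5-t^2)=w^2$ all have $t=\pm1$.
\end{proposition}

\begin{proof}
A solution gives the rational point $(X,Y)=(-1-3t^2,\,3tw)$ of
$$
\mathcal E\colon\quad Y^2=X(X+1)(X+16).
$$
This curve has the eight rational points $\infty$, $(0,0)$, $(-1,0)$, $(-16,0)$, $(4,\pm20)$ and $(-4,\pm12)$. If there are no others, then $t^2\in\{0,1,5\}$. Since $5$ is not a square, only $t=\pm1$ remains.

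By \cite[Proposition X.1.4]{Si}, the map $(X,Y)\mapsto(X,X+1)$, suitably defined at the points of order $2$, embeds $\mathcal E(\Q)/2\mathcal E(\Q)$ in $(\Q^*/\Q^{*2})^2$. Comparing valuations and signs of the three factors, we see that the image lies in the group of the sixteen pairs $(d_1,d_2)$ with $d_1\mid2$, $d_2\mid15$ and $d_1d_2>0$. The eight points above map onto the subgroup of order $4$ generated by $(1,5)$ and $(-1,-3)$. Its other cosets are represented by $(1,3)$, $(2,1)$ and $(2,3)$. A point mapping to one of these pairs would satisfy
$$
X=d_1u^2,\qquad X+1=d_2v^2,\qquad X+16=d_1d_2r^2
$$
with $u,v,r\in\Q$. This gives $3v^2-u^2=1$, $2r^2-v^2=15$ and $2r^2-v^2=5$ respectively. The first equation has no $3$-adic solution, and the other two have no $5$-adic solution. So $\mathcal E(\Q)/2\mathcal E(\Q)$ has order $4$ and the rank is zero. The torsion injects into the group of points modulo $7$ \cite[Chapter VII]{Si}, which has order $8$.
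\end{proof}

\begin{proposition}\label{prop:flat}
A closed flat surface of 2-type in a sphere has constant mean curvature.
\end{proposition}

\begin{proof}
Passing to a covering, we may assume that $M$ is a torus. The frequencies of $x_i$ lie in the dual lattice $\Lambda$, on the circle $|\xi|^2=\lambda_i$. Suppose that $\phi_j\neq0$ for some $j$, and let $\eta\in\Lambda$ be a frequency of $\phi_j$. Put $\ell=|\eta|^2=\lambda_j$, and write the other eigenvalue as $s\ell$, so that $s\neq1$.

By \eqref{eq:P}--\eqref{eq:R}, $\eta$ is a frequency of each of the functions $|x_1|^2$, $\la x_1,x_2\ra$ and $|x_2|^2$, except possibly of the first one when $j=1$ and $s=3/2$. A frequency of a product is a sum of frequencies of the factors. Hence there are triangles, possibly degenerate, with vertices in $\Lambda$ and squared side lengths
$$
(\ell,\ell,\ell),\qquad(\ell,s\ell,s\ell),\qquad(\ell,\ell,s\ell),
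$$
where the first triangle may be missing if $s=3/2$. By Heron's formula their areas are $\ell/4$ times
$$
\sqrt3,\qquad\sqrt{4s-1},\qquad\sqrt{s(4-s)} .
$$
On the other hand, the areas of all triangles with vertices in $\Lambda$ are integer multiples of one number. For $s=3/2$ the last two areas have the irrational ratio $2/\sqrt3$, which is impossible. For $s\neq3/2$ we obtain $4s-1=3t^2$ and $s(4-s)=3v^2$ with $t,v\in\Q$. Eliminating $s$ gives
$$
(1+3t^2)(5-t^2)=(4v)^2 .
$$
By Proposition \ref{prop:curve} we have $t^2=1$, that is $s=1$, a contradiction.
\end{proof}

The compactness cannot be replaced by completeness.

\begin{example}\label{ex:cylinder}
Define $X\colon\R^2\to\C^4$ by
$$
X(s,t)=\Bigl(\tfrac12e^{is}+\tfrac14e^{2is},\ \sqrt{\tfrac52}\,\bigl(e^{is}-\tfrac9{20}\bigr),\ \sqrt5\,\cos\tfrac s2\;e^{i\sqrt3\,t/2},\ \sin\tfrac s2\;e^{i\sqrt{15}\,t/2}\Bigr).
$$
In $|X|^2$ the terms in $\cos s$ have coefficients $\frac14$, $-\frac94$, $\frac52$, $-\frac12$, so $|X|$ is constant. In the same way $|X_s|^2=|X_t|^2=\frac{15}4$ and $\la X_s,X_t\ra=0$. The nonzero frequencies are $(1,0)$, $(2,0)$, $(\pm\frac12,\frac{\sqrt3}2)$ and $(\pm\frac12,\frac{\sqrt{15}}2)$, of lengths $1$ and $2$, and the constant term is nonzero. Hence $X/|X|$ is a full immersion into $S^7$ of a complete flat cylinder, which is of 2-type and not mass-symmetric. Its frequencies do not lie in a lattice because $\sqrt5$ is irrational.
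\end{example}

\subsection{The case $K<0$}
For minimal surfaces Bryant \cite{Br} produced arbitrarily many almost orthonormal derivatives of the immersion. We apply his idea to $x_2$, whose length need not be constant.

\begin{proposition}\label{prop:hyperbolic}
A closed surface of constant negative curvature has no spherical immersion of 2-type.
\end{proposition}

\begin{proof}
Suppose that there is one. We may assume that $M$ is oriented. Rescale its metric so that $K=-1$, and denote again by $\lambda_i$ the rescaled eigenvalues. By \eqref{eq:R},
$$
|x_2|^2=b+\psi_1+\psi_2,\qquad\Delta\psi_i=-\lambda_i\psi_i,
$$
where $b>0$ is the mean value of $|x_2|^2$.

On the bundle of oriented orthonormal frames let $\partial=e_1-ie_2$ and $\bar\partial=e_1+ie_2$, where $e_1$, $e_2$ are the canonical horizontal vector fields. For a function $u$ on $M$ we have $\bar\partial\partial u=\Delta u$, and the Ricci identity reads $[\bar\partial,\partial]\,\partial^ku=2kK\,\partial^ku$. Put
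$$
\rho_k=\sqrt{\lambda_2+k(k-1)},\qquad Y_k=\frac{\partial^kx_2}{\rho_1\cdots\rho_k},\qquad g_{k,l}=\la Y_k,\overline{Y_l}\ra .
$$
By induction $\partial Y_k=\rho_{k+1}Y_{k+1}$ and $\bar\partial Y_{k+1}=-\rho_{k+1}Y_k$ for $k\geq0$. Therefore
\begin{align}
\bar\partial g_{k+1,k}&=\rho_{k+1}(g_{k+1,k+1}-g_{k,k}),\label{eq:down}\\
\partial g_{k,l}&=\rho_{k+1}g_{k+1,l}-\rho_lg_{k,l-1}\qquad(l\geq1).\label{eq:up}
\end{align}
Since $x_2$ is real, $g_{1,0}=\partial|x_2|^2/(2\rho_1)$. Using \eqref{eq:down} and \eqref{eq:up} alternately, we find
$$
g_{k,k}=b+\sum_i\alpha^i_k\psi_i,\qquad g_{k+1,k}=\sum_i\beta^i_k\,\partial\psi_i,
$$
with real constants satisfying
$$
\alpha^i_{k+1}=\alpha^i_k-\frac{\lambda_i}{\rho_{k+1}}\beta^i_k,\qquad
\rho_{k+2}\beta^i_{k+1}=\rho_{k+1}\beta^i_k+\alpha^i_{k+1}.
$$
As $\rho_k=k-\frac12+O(k^{-1})$, the vector $(\alpha^i_k,\beta^i_k)$ is multiplied at each step by
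$$
\mathrm{Id}+\frac1k\begin{pmatrix}0&-\lambda_i\\1&-1\end{pmatrix}+O(k^{-2}).
$$
The constant matrix has negative trace and positive determinant, so its eigenvalues have negative real part. For a suitable Euclidean norm and some $\epsilon>0$, the norm of the multiplier is then at most $1-\epsilon/k$ for large $k$. Consequently $g_{k,k}\to b$ and $g_{k+1,k}\to0$ in the $C^\infty$ topology.

Suppose that $g_{k+j,k}\to0$ in $C^\infty$ for some $j\geq1$. By \eqref{eq:up}, the sequence $h_k=g_{k+j+1,k}$ satisfies, in every $C^r$ norm,
$$
h_k=\Bigl(1-\frac{j+1}k+O(k^{-2})\Bigr)h_{k-1}+o(k^{-1}).
$$
Hence it tends to zero as well. It follows that the Hermitian Gram matrix of $Y_k,\dots,Y_{k+m+1}$ tends to $b\,\mathrm{Id}$. This is impossible for $m+2$ vectors of $\C^{m+1}$.
\end{proof}

\section{Surfaces in the four-sphere}
By the previous section, a closed surface of constant curvature which is of 2-type in a sphere and has non-constant mean curvature is covered by a round sphere. Such surfaces exist in $S^9$ by Example \ref{ex:plane}. We now prove that they do not exist in $S^4$.

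\begin{theorem}\label{th:four}
A closed surface of constant curvature which is of 2-type in $S^4$ has constant mean curvature.
\end{theorem}

Barros and Chen \cite{BC} proved that no closed mass-symmetric surface of 2-type lies fully in $S^4$. Moreover the only surfaces of 2-type in a $3$-sphere are portions of products of two circles of different radii \cite{HV1}. Together with Proposition \ref{prop:scalar}, these results give:

\begin{corollary}
No closed surface of constant curvature is of 2-type and lies fully in $S^4$. A closed surface of constant curvature and of 2-type in $S^4$ has as its image a product of two circles of different radii in a great or small hypersphere.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th:four}]
Suppose that the mean curvature is not constant. By Propositions \ref{prop:flat} and \ref{prop:hyperbolic}, we may assume that $M$ is a sphere of curvature $K>0$. The first part of the proof of Theorem \ref{th:round} uses only that $\phi_1$ or $\phi_2$ is nonzero. So the order $(p,q)$ consists of two even numbers, and $q\geq4$. Let $l\in\{p,q\}$ be the highest degree occurring in $\phi_1+\phi_2$.

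We begin by showing that $l=q=4$. The Gram tensor $G\in S^2\HH_q$ of the five components of $x_2$ has rank at most $5$. On $S^2$ we have $\dim S^2\HH_q=\dim(\HH_q\cdot\HH_q)$ by \eqref{eq:products}, so the multiplication $\mu$ is injective on $S^2\HH_q$. By \eqref{eq:R}, the highest nonzero irreducible component of $G$ has degree $l$. Choose an axis of rotation for which this component has a nonzero part of weight $l$. Regard $G$ as an endomorphism of $\HH_q\otimes\C$, written in a basis of weight vectors. It raises weights by at most $l$. The part which raises them by exactly $l$ is a highest weight vector of degree $l$, hence a nonzero multiple of the $l$-th power of the raising operator. Therefore $G$ has a triangular submatrix of size $2q+1-l$ with nonzero diagonal, and
$$
5\geq2q+1-l\geq q+1 .
$$
Thus $l=q=4$, $p=2$, $\lambda_1=6K$ and $\lambda_2=20K$.

Next we derive an identity expressing that the codimension is $2$. Put
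$$
a=\lambda_1\lambda_2c,\qquad f=\la a,x\ra,\qquad h=\la a,\tau\ra=\Delta f+2f,\qquad W=|\tau|^2 .
$$
With $\nu=\lambda_1+\lambda_2-2$ and $\alpha=-(\lambda_1-2)(\lambda_2-2)$, equations \eqref{eq:type} and \eqref{eq:tau} give
$$
\Delta\tau=-\nu\tau+\alpha x+a,\qquad W=f+\alpha .
$$
Let $A$ be the shape operator in the direction $\tau$, let $D$ be the normal connection, and let $a^\perp$ be the component of $a$ normal to $M$ and tangent to $S^4$. From $d\tau=-A+D\tau$ and $\frac12\Delta W=|d\tau|^2-\nu W+h$ we obtain
\begin{equation}\label{eq:gram}
\begin{split}
|D\tau|^2&=\tfrac12\Delta f+\nu W-h-|A|^2,\\
\la a^\perp,D\tau\ra&=\nabla h+A\nabla f,\\
|a^\perp|^2&=|a|^2-f^2-|\nabla f|^2 .
\end{split}
\end{equation}
Where $\tau\neq0$, the components of $a^\perp$ and of $D\tau$ orthogonal to $\tau$ lie in a single line. They give equality in the Cauchy--Schwarz inequality, which is
\begin{equation}\label{eq:rankone}
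\Bigl(W|D\tau|^2-\tfrac14|\nabla f|^2\Bigr)\Bigl(W|a^\perp|^2-h^2\Bigr)
=\Bigl|W(\nabla h+A\nabla f)-\tfrac12h\nabla f\Bigr|^2 .
\end{equation}
At the zeros of $\tau$ both sides vanish.

The operator $A$ is determined by $f$. Indeed $A=-\la d\tau,dx\ra$ is symmetric with trace $W$. Computing its divergence in each of its two arguments and adding, we get
$$
2\Div A=-\la\Delta\tau,dx\ra-\la d\tau,\Delta x\ra+dW=-df-\tfrac12dW+dW=-\tfrac12df .
$$
So its trace-free part satisfies $\Div A^\circ=-\frac34df$. If $\Delta u=-\lambda u$, then $\Div(\nabla^2u)^\circ=(K-\lambda/2)\,du$. A trace-free and divergence-free symmetric tensor on $S^2$ is the real part of a holomorphic quadratic differential, and hence vanishes. Denoting by $f_2$ and $f_4$ the components of $f$ of degrees $2$ and $4$, we conclude that
\begin{equation}\label{eq:A}
A=\frac W2\,\mathrm{Id}+\frac3{8K}(\nabla^2f_2)^\circ+\frac1{12K}(\nabla^2f_4)^\circ .
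\end{equation}

Now restrict everything to a great circle with angular parameter $s$, using a parallel orthonormal frame $e_1,e_2$ with $e_1$ tangent to the circle. All the quantities in \eqref{eq:rankone} become trigonometric polynomials. We write $[u]_d$ for the coefficient of $e^{ids}$ in $u$. Since $f_4\neq0$, the circle can be chosen so that $F=[f]_4\neq0$. The functions $f$, $W$, $h$ and their first and second covariant derivatives have degree at most $4$. The derivatives $e_2f_4$ and $\nabla^2f_4(e_1,e_2)$ have degree at most $3$, and
$$
[e_1f]_4=4i\sqrt K\,F,\qquad[\nabla^2f_4(e_1,e_1)]_4=-16KF,\qquad[\nabla^2f_4(e_2,e_2)]_4=-4KF .
$$
By \eqref{eq:A} we have $[A_{11}]_4=[A_{12}]_4=0$ and $[A_{22}]_4=F$. Therefore $A\nabla f$ has degree at most $7$, and the right-hand side of \eqref{eq:rankone} has degree at most $22$. By \eqref{eq:gram},
$$
\bigl[|D\tau|^2\bigr]_8=-F^2,\qquad\bigl[|a^\perp|^2\bigr]_8=(16K-1)F^2 .
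$$
The coefficient of $e^{24is}$ on the left-hand side of \eqref{eq:rankone} is thus $(1-16K)F^6$. Hence $K=1/16$ and $\lambda_2=5/4$. But
$$
2\operatorname{Area}(M)=\int_M|dx|^2=\int_M\bigl(\lambda_1|x_1|^2+\lambda_2|x_2|^2\bigr)\leq\lambda_2\int_M|x|^2=\lambda_2\operatorname{Area}(M),
$$
which is a contradiction.
\end{proof}

\begin{remark}
Identity \eqref{eq:rankone} holds for every surface of 2-type in $S^4$. The constancy of the curvature is what allows us to compare highest frequencies, and we have no substitute for this step in general. So Chen's problem remains open for surfaces of variable curvature. Theorem \ref{th:round} and Example \ref{ex:plane} show that a negative answer must use the codimension in an essential way.
\end{remark}

\end{document}
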